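\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Instability of the cusped soliton]{\bf Instantaneous instability of the cusped soliton under intensity-dependent dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear Schr\"odinger equation with intensity-dependent dispersion has a continuous family of singular solitary waves, whose lowest energy member is the cusped soliton. Numerical and variational evidence has suggested that this soliton is stable. We prove that it is nonlinearly unstable, and that the instability is instantaneous. Every smooth solution which starts near the cusped soliton, with smaller action, loses amplitude at the sharp rate $t\log(1/t)$, with constants independent of the size of the perturbation. Mollifying the soliton is enough to trigger this behavior. The proof rests on a virial identity at the scale of the cusp. We also show that the whole family is spectrally stable in the energy space of the linearized problem.
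\end{abstract}

\maketitle

\section{Introduction}

Solitary waves of nonlinear Schr\"odinger (NLS) equations usually result from a balance between a constant dispersion and a nonlinear refractive index. Lin, Chang, Kurizki, and Lee \cite{LCKL} proposed an optical model in which the only nonlinearity is an intensity-dependent dispersion (IDD). Ross, Kevrekidis, and Pelinovsky \cite{RKP} proved that, when the dispersion decreases with the intensity, this model has a continuous family of solitary waves which are singular where the dispersion vanishes. Their computations indicated that the {\em cusped} and {\em bell-shaped} members are stable. They left the proofs of spectral and orbital stability open.

The strongest subsequent result on these waves is in \cite{PRK}. There each wave is shown to minimize the mass at fixed energy among profiles with the same singular points. In particular, the cusped soliton is Lyapunov stable under perturbations which keep its crest at the singular level. Stability has also been studied for smooth black, bright, and periodic waves of related IDD models \cite{PP,KPR,NPW}. Ill-posedness in high Sobolev norms is known near smooth data at which the dispersion changes sign \cite{Ia} or has a double zero \cite{JO}. None of these works determines what happens when the crest of the cusped soliton is released.

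{\em This paper answers that question for perturbations which lower the action.} The crest falls by a fixed amount in a fixed time, however small the perturbation is. The solutions concerned are smooth and global, and the instability occurs in $L^\infty$.

\subsection{Main results}

After normalizing the amplitude, the model reads
\begin{equation}\label{nls}
i\psi_t+(1-|\psi|^2)\psi_{xx}=0,\qquad x\in\R .
\end{equation}
Its mass, energy, and action are
$$
Q(\psi)=-\int_\R\log\big|1-|\psi|^2\big|\,dx,\qquad E(\psi)=\int_\R|\psi_x|^2dx,\qquad \Lambda=Q+E .
$$
Put $q(\rho)=-\log(1-\rho^2)$. The cusped soliton is $e^{it}u_{\rm cusp}(x)$, where
$$
u_{\rm cusp}(0)=1,\qquad u_{\rm cusp}'=-\sgn(x)\sqrt{q(u_{\rm cusp})},\qquad
\Lambda_*:=\Lambda(u_{\rm cusp})=4\int_0^1\sqrt{q(\rho)}\,d\rho .
$$
The other profiles $u_C$, $C\in\R$, of \cite{RKP} are obtained by inserting between the two halves of $u_{\rm cusp}$ a head on which $u>1$ and $(u')^2+\log(u^2-1)=2C$. The bell-shaped soliton corresponds to $C=0$, and we write $u_{-\infty}=u_{\rm cusp}$. Let $\mathcal F$ be the set of all translates, dilates, and phase rotations of the profiles $u_C$, $C\in[-\infty,\infty)$.

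\begin{definition}
The set of subthreshold states is
$$
\mathcal S=\{\psi\in H^\infty(\R;\mathbb C):\ \|\psi\|_{L^\infty}<1,\ \Lambda(\psi)<\Lambda_*\}.
$$
The gap of a solution is $\alpha(t)=1-\|\psi(\cdot,t)\|_{L^\infty}^2$.
\end{definition}

The convolution of $u_{\rm cusp}$ with any nonnegative mollifier lies in $\mathcal S$. Indeed, convolution strictly lowers the maximum and the energy, and it does not raise the mass because $q$ is convex. Thus $u_{\rm cusp}$ is in the $H^1$ closure of $\mathcal S$. Proposition \ref{global} below shows that each datum in $\mathcal S$ generates a unique global smooth solution, which stays in $\mathcal S$. Our main result describes its gap. No symmetry is assumed.

\begin{theorem}\label{main}
There are absolute constants $\kappa>1$ and $t_0,\delta_1\in(0,1)$ such that every solution of \eqref{nls} with initial datum in $\mathcal S$ satisfies
\begin{equation}\label{law}
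\frac1\kappa\,|t|\log\frac1{|t|}-\alpha(0)\ \le\ \alpha(t)\ \le\ \kappa\Big(\alpha(0)+|t|\log\frac1{|t|}\Big),\qquad 0<|t|\le t_0 .
\end{equation}
Moreover, if $\delta\le\delta_1$, then every time interval on which $\alpha\le\delta$ has length at most $\kappa\delta/\log(1/\delta)$.
\end{theorem}

Every element of $\mathcal F$ has maximal modulus at least $1$, while $1-\|\psi\|_{L^\infty}\ge\alpha/2$. This gives the following consequence.

\begin{corollary}\label{unstable}
Let $\psi_n$ be any solutions with $\psi_n(\cdot,0)\in\mathcal S$ and $\psi_n(\cdot,0)\to u_{\rm cusp}$ in $H^1(\R)$. Then
$$
\liminf_{n\to\infty}\ \inf_{U\in\mathcal F}\|\psi_n(\cdot,t)-U\|_{L^\infty}\ge\frac{1}{2\kappa}\,|t|\log\frac1{|t|},\qquad 0<|t|\le t_0 .
$$
Hence the cusped soliton is orbitally unstable in $H^1(\R)$. For each such $t$, no solution map which agrees with the smooth flow on $\mathcal S$ and sends $u_{\rm cusp}$ to $e^{it}u_{\rm cusp}$ is continuous at $u_{\rm cusp}$ from $H^1$ to $L^\infty$.
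\end{corollary}

\begin{remark}
For the cusped soliton, Corollary \ref{unstable} settles the orbital stability problem of \cite{RKP}, with the opposite answer to the one expected there. It is consistent with the simulation displayed in \cite{RKP}, which starts from $1.01\,u_{\rm cusp}$, and with the constrained stability of \cite{PRK}. Neither involves states in $\mathcal S$.
\end{remark}

The second result shows that the linearization does not detect this instability.

\begin{theorem}\label{spectral}
For every $C\in[-\infty,\infty)$, the linearization of \eqref{nls} at $e^{it}u_C$, realized in its energy space as in Section \ref{sec-spec}, has spectrum contained in $i\R$.
\end{theorem}

Combining a virial identity with an action below that of the soliton goes back to Berestycki and Cazenave \cite{BC}. Here the virial functional comes from a different scaling, which is present only near the cusp and which preserves the corner shape of $1-u_{\rm cusp}^2$ to leading order.

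\subsection{Organization of the paper}

Section \ref{sec-global} provides the global smooth solutions. Section \ref{sec-inner} describes them near the crest when the gap is small. Section \ref{sec-virial} contains the virial estimate and the proof of Theorem \ref{main}. Theorem \ref{spectral} is proved in Section \ref{sec-spec}, and Section \ref{sec-end} lists the questions that remain.

\section{Smooth solutions below the threshold}\label{sec-global}

We write $\rho=|\psi|$ and $a=1-\rho^2$. For $\psi\in\mathcal S$ and any $x_0$, completing the square in the manner of Bogomolny gives
\begin{equation}\label{square}
\int_\R\Big[\big(\rho_x+\sgn(x-x_0)\sqrt{q(\rho)}\big)^2+\big(|\psi_x|^2-\rho_x^2\big)\Big]dx
=\Lambda(\psi)-4\int_0^{\rho(x_0)}\!\!\sqrt q\ <\ 4\int_{\rho(x_0)}^1\!\!\sqrt q .
\end{equation}
The left side is nonnegative. Hence $a\ge a_0>0$, with $a_0$ depending only on $\Lambda_*-\Lambda(\psi)$.

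The next proposition is auxiliary: it ensures that Theorem \ref{main} needs no alternative of blow-up. Its proof uses modified energies \cite{HITW} and an interaction Morawetz functional \cite{PV,IT}.

\begin{proposition}\label{global}
Each datum in $\mathcal S$ generates a unique solution $\psi\in C^\infty(\R;H^\infty)$ of \eqref{nls}, and $\psi(\cdot,t)\in\mathcal S$ for all $t$.
\end{proposition}

\begin{proof}
By the symmetry $\psi(x,t)\mapsto\bar\psi(x,-t)$ it suffices to treat $t\ge0$.

{\em Step 1: local theory.} A general local theory is given in \cite{MMT}, but for \eqref{nls} the energy method suffices. Let $P=a\partial_x^2$ and consider $\psi_t=(i+\nu)P\psi$ with $0\le\nu\le1$. With $k=a_t/a=-2\re((i+\nu)\bar\psi\psi_{xx})$,
$$
\partial_tP^n\psi=(i+\nu)P^{n+1}\psi+R_n,\qquad R_n=\sum_{j=0}^{n-1}P^j(kP^{n-j}\psi).
$$
Each monomial in $\partial_xR_n$ contains $2n+3$ derivatives and has at least two factors of order two or more. By the Gagliardo--Nirenberg inequalities, $\|\partial_xR_n\|_2\lesssim\|\psi\|_{H^{2n+1}}$ and
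$$
\mathcal N_n:=\|\psi\|_2^2+\|\partial_xP^n\psi\|_2^2\asymp\|\psi\|_{H^{2n+1}}^2,
$$
with constants depending on $n$, $\inf a$, and $\|\psi\|_{W^{2,\infty}}$. Since $\re\langle(i+\nu)\partial_xPf,f_x\rangle\le0$, we get $\dot{\mathcal N}_n\lesssim\mathcal N_n$ uniformly in $\nu$. The estimate closes for $n=1$, because $\mathcal N_1$ and $\inf a$ control the $H^3$ norm and $(\log a)_t=k$.

Letting $\nu\downarrow0$ in the parabolic problems gives an $H^\infty$ solution of \eqref{nls}, which persists while $1/a$ and $\|\psi\|_{H^3}$ are bounded. Uniqueness follows from Gronwall's inequality for $\int|\psi_1-\psi_2|^2/a_1$.

For the rest of this proof set
$$
v=\psi_x,\quad m=\psi_{xx},\quad z=am,\quad e=|v|^2,\quad p=\im(\bar vm),
$$
so that $\bar vm=\frac12e_x+ip$. Then
$$
\psi_t=iz,\qquad v_t=iz_x,\qquad k=2\im(\bar\psi m)=2\partial_x\im(\bar\psi v),\qquad e_t=-2(ap)_x .
$$
Thus $Q$ and $E$ are conserved, $a\ge a_0$, and $\|\psi\|_{H^1}$ is bounded. Constants may now depend on the datum. Put $N=1+\|m\|_2$ and $\beta=\|e_x\|_2$. Then $\|v\|_\infty\lesssim N^{1/2}$ and $\|v\|_\infty^3\le\frac32\int|v||e_x|\lesssim\beta$.

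{\em Step 2: control of $\beta$.} Direct differentiation gives
\begin{align*}
\sqrt a\,p_t&=\tfrac12\sqrt a\,(ae_x)_{xx}-2(a^{3/2}|m|^2)_x,\\
(ev)_t&=i(2ez-v^2\bar z)_x-2ia\bar vm^2 .
\end{align*}
The terms of $(\sqrt a\,p)_t$ which are not $x$-derivatives add up to
$$
(\sqrt a)_tp+\tfrac12(\sqrt a)_{xx}\,ae_x=-\sqrt a\,\re(\bar\psi\bar vm^2)+O(|v|^3|m|).
$$
Therefore $\Pi=\sqrt a\,p-e\im(\bar\psi v)/(2\sqrt a)$ satisfies $\Pi_t+F_x=O(|v|^3|m|)$, where, using $v^2\bar m=ve_x-em$,
$$
F=2a^{3/2}|m|^2-\tfrac12\sqrt a\,(ae_x)_x+\tfrac32\sqrt a\,e\re(\bar\psi m)+O(|ve_x|).
$$
Let $I=\int\Pi(x)\int_{-\infty}^xe\,dx'\,dx$. Then $|I|\lesssim N$ and $\dot I=\int(eF-2ap\Pi)+O(\int|v|^3|m|)$. Since $e|m|^2-p^2=\frac14e_x^2$ and $pv=-iem+\frac i2ve_x$,
$$
\dot I=\int a^{3/2}e_x^2+\tfrac12\int\sqrt a\,e^2\re(\bar\psi v_x)+O\Big(\int|v|^3(|m|+|e_x|)\Big).
$$
After an integration by parts, the middle term is $O(\int|v|^3|e_x|+|v|^6)$. So all terms after the first are $O(\beta^{2/3}N+\beta^{5/3}+\beta^{4/3})$, and Young's inequality gives
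\begin{equation}\label{mor}
\dot I\ge\tfrac12a_0^{3/2}\beta^2-O(N^{3/2}).
\end{equation}

{\em Step 3: the $H^2$ norm.} We have the identities
\begin{align*}
\frac d{dt}\int a|m|^2&=2\int a\im(\bar\psi m)|m|^2,\\
\frac d{dt}\re\int\bar\psi em&=-\int\Big[a\im(\bar\psi m)|m|^2+\im(\bar\psi^2v^2)|m|^2+ape_x\Big],\\
(ev^2)_t&=i(3evz-v^3\bar z)_x-6iaem^2 .
\end{align*}
The second is the real part of $\frac d{dt}\int\bar\psi em=-i\int[ae|m|^2+\bar vez_x+\bar\psi v(|z|^2)_x/a]$, integrated by parts. Define
$$
E_2=M+\int\Big[a|m|^2+2e\re(\bar\psi m)-\frac{e\re(\bar\psi^2v^2)}{3a}\Big],
$$
with the constant $M$ so large that $E_2\asymp N^2$. Because $v^2|m|^2=vme_x-em^2$, the three identities give
$$
|\dot E_2|\lesssim\int\big(|v||m||e_x|+|v|^4|m|\big)\lesssim(1+\beta^{4/3})N .
$$
Hence $\frac d{dt}E_2^{3/4}\lesssim\beta^2+N^{3/2}$. By \eqref{mor}, for suitable constants $M',M''$ the quantity $Y=E_2^{3/4}-M'I+M''$ satisfies $Y\asymp N^{3/2}$ and $\dot Y\lesssim Y$. So $N$ is bounded on bounded time intervals.

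{\em Step 4: the $H^3$ norm.} On such an interval $\|v\|_\infty$ and $\|z\|_2$ are bounded. Write $\simeq$ for equality up to $O(1+\|z_x\|_2^2)$, and note that $\int(|z|^2|z_x|+|z|^4)\simeq0$. Let $\gamma=\bar\psi/a$, so that $z_t=iaz_{xx}+2\im(\gamma z)z$. For any smooth function $g$ of $\psi,\bar\psi$, integration by parts gives
\begin{align*}
\frac d{dt}\int|z_x|^2&\simeq\im\int\gamma\,(6z|z_x|^2+2\bar zz_x^2),\\
\frac d{dt}\int gv\bar zz_x&\simeq2i\int g\,(z|z_x|^2+\bar zz_x^2),\qquad
\frac d{dt}\int g|z|^2z\simeq-2i\int ga\bar zz_x^2 .
\end{align*}
Thus $E_3=\int|z_x|^2+\re\int\gamma(3v\bar zz_x+2|z|^2z/a)$ satisfies $\dot E_3\simeq0$. Since $E_3=\|z_x\|_2^2+O(1+\|z_x\|_2)$, Gronwall's inequality bounds the $H^3$ norm, and the solution is global.
\end{proof}

\section{Behavior near the crest}\label{sec-inner}

From here on, all constants are independent of the solution. Where $\psi\ne0$, write $\psi=\rho e^{i\theta}$. Then \eqref{nls} becomes
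$$
(\log a)_t=2(\rho^2\theta_x)_x,\qquad\theta_t=a(\rho_{xx}/\rho-\theta_x^2).
$$
For small $\delta>0$ define
$$
L=\log\frac1\delta,\qquad\ell(\delta)=\frac{\delta}{2\sqrt L},\qquad\tau(\delta)=\frac\delta{4L},
$$
and introduce the {\em variables at scale $\delta$}:
$$
x=\ell y,\quad t=\tau s,\quad a=\delta A,\quad\theta=\tfrac\delta2\Theta,\quad\lambda=\log A,\quad h(s)=\min_yA=\alpha/\delta .
$$
With $B=-2\rho_y/\delta$ we have $A_y=\rho B$, and the equations are
\begin{equation}\label{inner}
\lambda_s=(\rho^2\Theta_y)_y,\qquad\Theta_s=-\frac A\rho B_y-\frac\delta2A\Theta_y^2,\qquad\rho^2=1-\delta A .
\end{equation}
They imply the exact momentum identity
\begin{equation}\label{mom}
\lambda_s\Theta_y-\lambda_y\Theta_s=\tfrac12(B^2+\rho^2\Theta_y^2)_y .
\end{equation}

We first show that a subthreshold state with a small gap looks like a rounded corner.

\begin{proposition}\label{profile}
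Fix $K,R_*\ge1$. Suppose that $\psi\in\mathcal S$, $h\ge1/K$, and $A(y_0)\le K$, and let $\Omega=(y_0-R_*,y_0+R_*)$. The following hold as $\delta\to0$, uniformly in $\psi$ and $y_0$.

{\rm(i)} $A$ is bounded on $\Omega$, and for every $\sigma\in\Omega$,
\begin{equation}\label{key}
\int_\Omega\big[(A_y-\sgn(y-\sigma))^2+\Theta_y^2\big]dy\le4A(\sigma)+o(1).
\end{equation}

{\rm(ii)} If $y_1\in\R$ and $A(y_1)\le K$, then $|y_1-y_0|\le2A(y_0)+2A(y_1)+o(1)$.

{\rm(iii)} If $A(y_0)=h$ and $d=|y-y_0|$, then on $\Omega$, with absolute constants,
\begin{equation}\label{point}
|A-h-d|\le\sqrt{5hd},\qquad A\asymp h+d,\qquad|\log(A/d)|\lesssim\sqrt{h/d}.
\end{equation}
\end{proposition}

\begin{proof}
For $A$ in a compact subset of $(0,\infty)$ we have $\int_\rho^1\sqrt q=L\ell\,(A+o(1))$. Dividing \eqref{square} by $L\ell$ therefore gives, whenever $A(\sigma)$ is bounded,
$$
\int_\R\big(B-\sgn(y-\sigma)\sqrt{q/L}\big)^2dy+\int_{\{\rho>0\}}\rho^2\Theta_y^2\,dy\le4A(\sigma)+o(1).
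$$
Here $0\le q/L=1-\lambda/L\le2$. Taking $\sigma=y_0$ bounds $B$ in $L^2(\Omega)$, and hence $A$ in $H^1(\Omega)$. It follows that $\rho=1+O(\delta)$ and $q/L=1+o(1)$ on $\Omega$, which proves (i).

For (ii), complete the square on the two half-lines outside the segment joining $y_0$ to $y_1$. This gives $|\int_{y_0}^{y_1}(q/L)\,dy|\le2A(y_0)+2A(y_1)+o(1)$. By (i) with $R_*=5K$, the integrand is $1+o(1)$ within distance $5K$ of $y_0$, and (ii) follows.

In (iii), the right side of \eqref{key} with $\sigma=y_0$ is at most $5h$, so the first bound is the Cauchy--Schwarz inequality. It yields $A\le3(h+d)$, and $A\ge h+d/2$ for $d\ge20h$. Together with $A\ge h$, this gives the other two bounds.
\end{proof}

In the setting of Proposition \ref{profile}, the second equation in \eqref{inner} gives
\begin{equation}\label{weak}
\int\phi\,\Theta_s\,dy=\int(\phi A)_yA_y\,dy+O(\delta\|\phi\|_{H^1}),\qquad\phi\in H_0^1(\Omega).
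\end{equation}
Next we show that the rounded corner moves at a bounded rate but cannot be at rest.

\begin{proposition}\label{kinetic}
There are constants $s_0\in(0,1)$ and $R_0,c_0,\delta_0>0$ with the following property. Let a solution in $\mathcal S$ have $\alpha(0)=\delta\le\delta_0$, attained at $x=0$. Then, at scale $\delta$ and for $|s|\le s_0$, we have $\frac12\le h(s)\le2$, and all minimum points of $A(\cdot,s)$ lie in $[-9,9]$. Moreover,
\begin{equation}\label{kin}
\int_0^{s_0}\int_{|y|\le R_0}\Theta_y^2\,dy\,ds\ge c_0 .
\end{equation}
\end{proposition}

\begin{proof}
As long as $h(s)\ge\frac12$ and $A(0,s)\le2$, Proposition \ref{profile} applies with $K=2$ and $y_0=0$. The minimum points then lie in $[-9,9]$, and $\lambda_y$ and $\rho^2\Theta_y$ are bounded in $L^2$ on each fixed bounded interval. Mollifying the first equation of \eqref{inner} at length $\eps\le1$ gives, on such an interval,
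$$
|\lambda(y,s)-\lambda(y,s')|\lesssim\eps^{1/2}+|s-s'|\,\eps^{-1/2}.
$$
Take $\eps=|s-s'|$. Then $|\log h(s)|+|\lambda(0,s)|\lesssim|s|^{1/2}$, and a continuity argument provides $s_0$.

Suppose that \eqref{kin} fails for every choice of $R_0,c_0,\delta_0$. Then there are solutions with $\delta_n\to0$ and $\Theta_{n,y}\to0$ in $L^2_{\rm loc}(\R\times[0,s_0])$. By the bounds above, along a subsequence $A_n\to A\ge\frac12$ locally uniformly and $A_{n,y}\rightharpoonup A_y$ in $L^2_{\rm loc}$. By \eqref{inner} the limit is independent of $s$, and by \eqref{key},
\begin{equation}\label{corner}
A_y-\sgn y\in L^2(\R).
\end{equation}

We claim that $A_{n,y}$ converges strongly. Fix $g,\phi\in C_c^\infty(\R)$ with $\int g=1$, and set
$$
\vartheta_n=\Theta_n-\int g\Theta_n\,dy,\qquad\phi_n=\phi\log(A_n/A),\qquad H_n(s)=\int\phi_n\vartheta_n\,dy .
$$
The functions $\vartheta_n$ are locally bounded, while $\phi_n$ is bounded in $H^1$ and tends to zero uniformly. So $H_n\to0$ uniformly. By \eqref{weak}, $\int g\Theta_{n,s}$ is bounded, and
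\begin{align*}
\dot H_n&=\int(\phi_nA_n)_yA_{n,y}-\int(\phi\vartheta_n)_y\rho_n^2\Theta_{n,y}+o(1)\\
&=\int\phi\Big(A_{n,y}-\frac{A_n}AA_y\Big)A_{n,y}-\int(\phi\vartheta_n)_y\rho_n^2\Theta_{n,y}+o(1).
\end{align*}
The last integral tends to zero in $L^1(0,s_0)$. Integration in $s$ gives $\iint\phi A_{n,y}^2\to\iint\phi A_y^2$, which proves the claim.

Now take $\phi$ with $\int\phi=0$. Then $\int\phi\Theta_n\,dy\to0$ in $L^2(0,s_0)$. By \eqref{weak} and the claim, the $s$-derivative of this function converges in $L^1(0,s_0)$ to the constant $\int(\phi A)_yA_y$, which must therefore vanish. Hence there is $c\in\R$ such that $\int(\phi A)_yA_y=-c\int\phi$ for all compactly supported $\phi\in H^1$. This means that $A_{yy}=c/A$, so $A_y^2-2c\log A$ is constant. By \eqref{corner}, $A\to\infty$ as $y\to\infty$, while $A_y$ stays bounded along some sequence $y\to\infty$. This forces $c=0$. Then $A_y$ is constant on $\R$, which contradicts \eqref{corner}.
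\end{proof}

\section{Instability of the cusped soliton}\label{sec-virial}

The central estimate bounds the time integral of the gap by its values at the endpoints. It is essential that $M_0$ does not depend on $K$.

\begin{proposition}\label{virial}
There is a constant $M_0$ with the following property. For each $K\ge1$ there is $\delta(K)>0$ such that, if $\delta\le\delta(K)$ and a solution in $\mathcal S$ satisfies $1/K\le h\le1$ on $[s_1,s_2]$ at scale $\delta$, then
\begin{equation}\label{intest}
\int_{s_1}^{s_2}h\,ds\le M_0\Big(\sqrt{h(s_1)}+\sqrt{h(s_2)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $n$ be a large integer, to be chosen independently of $K$, and let $R$ range over $2^{n+1},\dots,2^{2n}$. In this proof the constants in $\lesssim$ and $O(\cdot)$ are absolute. The symbol $o(1)$ refers to $\delta\to0$ with $K,n$ fixed, and is uniform in $s$ and in the solution.

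Let $y_0(s)$ be the leftmost minimum point of $A(\cdot,s)$, and apply Proposition \ref{profile} with $R_*=2^{2n+2}$. Set
$$
\mathcal T=\int_{|y-y_0|\le2^n}\Theta_y^2\,dy,\qquad
\eps_R^2=\int_{R/2\le|y-y_0|\le4R}\big[(A_y-\sgn(y-y_0))^2+\Theta_y^2\big]dy .
$$
These regions overlap at most three times, so \eqref{key} gives
\begin{equation}\label{sum}
\sum_R\eps_R^2\le15h .
\end{equation}
Fix an even function $\chi\in C_c^\infty(-2,2)$ which equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$.

{\em Step 1: a slowly moving center.} For $|\sigma-y_0|\le R/2$ let
$$
\Phi(\sigma,s)=-\int\chi'\Big(\frac{y-\sigma}R\Big)\lambda(y,s)\,dy .
$$
On the support of the integrand, $A\asymp R$ and $\sgn(y-\sigma)=\sgn(y-y_0)$. Thus, for large $n$,
$$
\Phi_\sigma=\int\Big|\chi'\Big(\frac{y-\sigma}R\Big)\Big|\frac{dy}A+O(R^{-1/2}\eps_R)\gtrsim1 .
$$
Since $\chi'$ is odd, \eqref{point} gives $|\Phi(y_0,s)|\lesssim\sqrt{hR}$. Also $|\Phi_s|\lesssim R^{-1/2}\eps_R$ by \eqref{inner}. Hence $\Phi(\cdot,s)$ has a unique zero $\sigma=\sigma_R(s)$ in this range. By Proposition \ref{profile}(ii), the values of $y_0$ at sufficiently close times differ by at most $9$. So this zero agrees locally with the branch given by the implicit function theorem. It is therefore $C^1$ in $s$, and
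\begin{equation}\label{center}
|\sigma-y_0|\lesssim\sqrt{hR},\qquad|\dot\sigma|\lesssim R^{-1/2}\eps_R .
\end{equation}

{\em Step 2: the functional.} Write
$$
\eta=y-\sigma,\quad\chi_R=\chi(\eta/R),\quad\xi=\eta\chi_R,\quad g=\tfrac12|\chi_R'|,\quad r=A-|\eta|,
$$
where primes on $\chi_R$ and $\xi$ denote $y$-derivatives. Note that $\int g=1$, and let $\vartheta=\Theta-\int g\Theta\,dy$. Define
\begin{align*}
G_R&=\int\vartheta\,(\xi\lambda_y-\chi_R)\,dy=-\int(\xi\vartheta)_y\log\frac A{|\eta|}\,dy,\\
\mu&=\int(\xi\lambda_y-\chi_R)\,dy=-\int\xi'\log\frac A{|\eta|}\,dy .
\end{align*}
On $|\eta|\le2R$, the bounds \eqref{key}, \eqref{point}, and \eqref{center} give
\begin{equation}\label{sizes}
|\vartheta|+|r|\lesssim\sqrt{hR},\qquad\|\Theta_y\|_2\lesssim\sqrt h,\qquad\Big\|\log\frac AR\Big\|_2+\Big\|\log\frac{|\eta|}R\Big\|_2\lesssim\sqrt R .
\end{equation}
We claim that
\begin{equation}\label{Gbound}
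|G_R|\lesssim R^{3/2}\sqrt h,\qquad|\mu|\lesssim\sqrt{hR},\qquad|\partial_\sigma G_R|\lesssim\sqrt{hR}.
\end{equation}
The first bound follows from \eqref{sizes} by the Cauchy--Schwarz inequality. For the second, split
$$
\log\frac A{|\eta|}=\log\frac A{|y-y_0|}+\log\frac{|y-y_0|}{|\eta|}.
$$
The first part contributes $O(\sqrt{hR})$ by \eqref{point}. The second contributes $O(|\sigma-y_0|)$, because for $|b|\le R$
$$
\frac d{db}\int\xi'\log|\eta-b|\,d\eta=\int\xi''\log\frac{|\eta-b|}R\,d\eta=O(1).
$$
The third bound then follows from \eqref{sizes} and
$$
\partial_\sigma G_R=\int(\vartheta\xi')_y\log\frac AR+\int\vartheta\chi_R'-\mu\int g\Theta_y .
$$

{\em Step 3: the virial identity.} With $\sigma$ held fixed,
$$
\partial_sG_R=\int\xi(\lambda_y\Theta_s-\lambda_s\Theta_y)-\int\xi'\vartheta\lambda_s-\int(\chi_R+\mu g)\Theta_s .
$$
Apply \eqref{mom}, \eqref{inner}, and \eqref{weak} to the three integrals respectively. This gives
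$$
\partial_sG_R=\tfrac12\int\xi'(A_y^2+3\Theta_y^2)+\int\xi''\vartheta\Theta_y-\int(\chi_RA)_yA_y-\mu\int(gA)_yA_y+o(1).
$$
Insert $A=|\eta|+r$ in $\frac12\int\xi'A_y^2-\int(\chi_RA)_yA_y$. The terms without $r$ add up to $-\frac12\int\xi'=0$. The terms linear in $r$ add up to $-\int\sgn(\eta)(\chi_Rr)_y=2A(\sigma)$. Moreover $\int(gA)_y\sgn\eta=0$, since $g$ vanishes near $\eta=0$. We obtain
\begin{align*}
\partial_sG_R={}&\Big[2A(\sigma)-\tfrac12\int\chi_Rr_y^2\Big]+\tfrac32\int\chi_R\Theta_y^2+o(1)\\
&+\int\chi_R'\Big(\tfrac12\eta r_y^2+\tfrac32\eta\Theta_y^2-rr_y\Big)+\int\xi''\vartheta\Theta_y-\mu\int(gA)_yr_y .
\end{align*}
The bracket is at least $-o(1)$ by \eqref{key}. This uses the exact constant $4$ supplied by the condition $\Lambda<\Lambda_*$. The term after the bracket is at least $\mathcal T$.

The integrands in the second line are supported in $R\le|\eta|\le2R$. There $r_y$ and $\Theta_y$ have $L^2$ norms at most $\eps_R\lesssim\sqrt h$, and $\|(gA)_y\|_2\lesssim R^{-1/2}$. By \eqref{sizes} and \eqref{Gbound}, the second line is $O(\sqrt h\,\eps_R)$. By \eqref{center} and \eqref{Gbound}, so is $\dot\sigma\,\partial_\sigma G_R$.

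Now average over the scales, and put $G=\frac1n\sum_RG_R$. By \eqref{sum} and the Cauchy--Schwarz inequality,
\begin{equation}\label{monotone}
\frac{dG}{ds}\ge\mathcal T-O(n^{-1/2}h)-o(1).
\end{equation}

{\em Step 4: coercivity.} Take $2^n\ge R_0+9$. For $s'\in[s_1,s_2]$, put $h'=h(s')$ and apply Proposition \ref{kinetic} at the scale $\delta h'\le\delta$, centered at $(y_0(s'),s')$. In the present variables and for small $\delta$, it provides an interval $J$ starting at $s'$, of length between $s_0h'/2$ and $s_0h'$, on which $h'/2\le h\le2h'$.

At scale $\delta$ we have $\iint\theta_x^2\,dx\,dt=\frac{\delta^2}{8\sqrt L}\iint\Theta_y^2\,dy\,ds$. Hence, if $J\subset[s_1,s_2]$, then \eqref{kin} gives
$$
\int_J\mathcal T\,ds\ge\tfrac12c_0h'^2\ge\tfrac14c_0\int_Jh\,ds .
$$
Cover $[s_1,s_2]$ by finitely many consecutive intervals of this kind. The last one contains $s_2$ and contributes at most $2h'^2\le8h(s_2)^2$ to $\int h$. Thus
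$$
\int_{s_1}^{s_2}\mathcal T\,ds\ge\frac{c_0}4\int_{s_1}^{s_2}h\,ds-2c_0h(s_2)^2 .
$$
Fix $n$ so that the second term on the right of \eqref{monotone} is at most $c_0h/16$ in absolute value. This choice does not involve $K$. Then choose $\delta(K)$ so that the $o(1)$ term is at most $c_0/(16K)\le c_0h/16$. Integrating \eqref{monotone} yields
$$
\frac{c_0}8\int_{s_1}^{s_2}h\,ds\le|G(s_1)|+|G(s_2)|+2c_0h(s_2)^2 .
$$
Together with \eqref{Gbound} and $h\le1$, this proves \eqref{intest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $K>2$ with $2M_0K^{-1/2}<s_0$. Set $\delta_*=\min\{\delta_0,\delta(K),\delta(2K),\frac12\}$ and $\delta_1=\delta_*/K$.

{\em The gap cannot open widely and then close.} If $\alpha\le\delta_*$ on $[t_1,t_2]$, then
\begin{equation}\label{noreturn}
\max_{[t_1,t_2]}\alpha\le K\max\{\alpha(t_1),\alpha(t_2)\}.
\end{equation}
Suppose not, and work at the scale $\delta=\max_{[t_1,t_2]}\alpha$. Around the maximum there is an interval on which $1/K\le h\le1$, with $h=1/K$ at both ends. By Proposition \ref{kinetic}, it contains a subinterval of length $2s_0$ on which $h\ge\frac12$. Then \eqref{intest} gives $s_0\le2M_0K^{-1/2}$, a contradiction.

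{\em Time spent with a small gap.} Let $\alpha\le\delta\le\delta_1$ on a compact interval $J_0$. Let $J_j$ be the convex hull of $\{t\in J_0:\alpha(t)\le2^{-j}\delta\}$. These intervals are nested, and they are eventually empty because $\alpha$ is continuous and positive. By \eqref{noreturn}, the set $J_j\setminus J_{j+1}$ consists of at most two intervals on which
$$
2^{-j-1}\delta\le\alpha\le K2^{-j}\delta .
$$
Apply Proposition \ref{virial} with $2K$ in place of $K$, at the scale $K2^{-j}\delta$. Each of these intervals has length at most $4KM_0\,\tau(K2^{-j}\delta)\lesssim2^{-j}\tau(\delta)$. Summing over $j$ gives
\begin{equation}\label{residence}
|J_0|\lesssim\tau(\delta),
\end{equation}
which is the last assertion of the theorem.

{\em The rate.} By time reversal we may take $t>0$. If $\alpha(0)\ge\delta_1/2$, then \eqref{law} is trivial for large $\kappa$. Otherwise, let $\bar\alpha=\max_{[0,t]}\alpha$. By Proposition \ref{kinetic}, any value $\delta\in(2\alpha(0),\delta_1]$ taken by $\alpha$ on $[0,t]$ satisfies $s_0\tau(\delta)<t$. Choose $t_0<s_0\tau(\delta_1)$. For $t\le t_0$ it follows that $\bar\alpha<\delta_1$, and that either $\bar\alpha\le2\alpha(0)$ or $\tau(\bar\alpha)<t/s_0$. The inverse function of $\tau$ is comparable to $t\log(1/t)$, so the upper bound in \eqref{law} holds.

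Finally, \eqref{residence} gives $t\lesssim\tau(\bar\alpha)$. With \eqref{noreturn}, this yields
$$
t\log(1/t)\lesssim\bar\alpha\le K(\alpha(0)+\alpha(t)),
$$
which is the lower bound.
\end{proof}

\section{Spectral stability}\label{sec-spec}

Let $u=u_C$ with $C\in[-\infty,\infty)$. Put $a=1-u^2$, and let $Z=\{u=1\}$, which has one or two points. The linearized problem derived in \cite{RKP} is $\mathcal AU=\zeta U$ for $U=(v,w)$, where
$$
\mathcal AU=(\mathcal L_-w,-\mathcal L_+v),\qquad\mathcal L_+=-a\partial_x^2+\frac{1+u^2}a,\qquad\mathcal L_-=-a\partial_x^2+1 .
$$
Since $au''=u$ off $Z$, we have $\mathcal L_-w=-(a/u)(u^2(w/u)')'$ there. The energy space is
$$
\mathcal H=\{(v,w)\in H^1(\R;\mathbb C^2):\ v=0\text{ on }Z\},
$$
and we equip it with the forms
\begin{align*}
\mathcal E(U_1,U_2)&=\int\Big[v_1'\bar v_2'+\frac{1+u^2}{a^2}v_1\bar v_2+u^2\Big(\frac{w_1}u\Big)'\Big(\frac{\bar w_2}u\Big)'\Big]dx,\\
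\omega(U_1,U_2)&=\int\frac{v_1\bar w_2-w_1\bar v_2}a\,dx .
\end{align*}
By \cite[Section 3]{RKP}, $|u-1|\sim d\sqrt{\log(1/d)}$ as $d=\operatorname{dist}(x,Z)\to0$. Finiteness of $\mathcal E$ therefore forces $v=0$ on $Z$, and Hardy's inequality gives $\|v/a\|_2\lesssim\|v\|_{H^1}$ on $\mathcal H$. Also $u\asymp e^{-|x|}$ and $u'/u\in L^2+L^\infty$. Hence both forms are bounded on $\mathcal H$, and $\omega$ is nondegenerate.

For $U,F\in\mathcal H$ we define $\mathcal AU=F$ to mean that $\omega(F,V)=\mathcal E(U,V)$ for all $V\in\mathcal H$. This defines a closed operator, which agrees with the differential expression off $Z$. At $Z$ it requires continuity of $uw'-u'w$, the linearized mass flux.

\begin{proof}[Proof of Theorem \ref{spectral}]
With $f=u(w/u)'$ we have
$$
w(x)=\frac{u(x)}{u(0)}w(0)+\int_0^x\frac{u(x)}{u(y)}f(y)\,dy,\qquad w'=f+\frac{u'}uw .
$$
Young's inequality bounds $\|w\|_2+\|w\|_\infty$, and then $\|w'\|_2$, by a multiple of $|w(0)|+\|f\|_2$. Therefore
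$$
\mathcal E(U,U)+|w(0)|^2\asymp\|U\|_{H^1}^2 .
$$
Let $\re\zeta\ne0$ and $\mathcal B=\zeta^{-1}\mathcal E-\omega$. The equation $(\mathcal A-\zeta)U=F$ is equivalent to $\mathcal B(U,\cdot)=\zeta^{-1}\omega(F,\cdot)$. Since $\omega(U,U)$ is purely imaginary,
$$
\re\mathcal B(U,U)=\re(\zeta^{-1})\,\mathcal E(U,U).
$$
By the Lax--Milgram theorem, $\mathcal B$ defines a rank-one perturbation of an isomorphism from $\mathcal H$ to its antidual. It is thus Fredholm of index zero. If $\mathcal B(U,\cdot)=0$, then $\mathcal E(U,U)=0$. Since $\mathcal E$ is nonnegative, $\mathcal E(U,\cdot)=0$, so $\omega(U,\cdot)=0$ and $U=0$. Hence $\mathcal A-\zeta$ has a bounded inverse.
\end{proof}

\begin{remark}
The form $\mathcal E$ is the second variation of the action. Its positivity when both $v$ and $w$ vanish on $Z$ is due to \cite[Lemma 5]{PRK}; above, the phase at $Z$ is left free. The spectral problem was posed in $L^2$ in \cite{RKP}, whereas Theorem \ref{spectral} concerns $\mathcal H$. The condition $v=0$ on $Z$ explains why Theorems \ref{main} and \ref{spectral} are compatible: a linear perturbation of finite energy cannot lower the crest.
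\end{remark}

\section{Conclusion}\label{sec-end}

The cusped soliton is spectrally stable in the energy space, and it minimizes the action while its crest is held at the level of zero dispersion. Nevertheless, it is not a limit of smooth subthreshold solutions on any time interval. All such solutions leave it, and leave the whole family $\mathcal F$, with a gap of exact order $t\log(1/t)$ in the limit of vanishing perturbation.

Three questions are not settled here. The first is whether the limits of these solutions solve \eqref{nls} weakly, which would give nonuniqueness for the datum $u_{\rm cusp}$. The second is whether the crest falls along a universal self-similar profile. The third is the unconditional nonlinear stability of the waves $u_C$ with finite $C$, whose singular points cannot be removed by a small perturbation.

\end{document}
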